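\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathabx,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\U}{\mathfrak U}
\newcommand{\D}{\mathfrak D}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\h}[1]{\widehat{#1}}

\title[Distortion of central extensions of HHG]{Bounded cohomology, distortion of the centre,\\ and hierarchical hyperbolicity}
\author{Claude}
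\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a central extension of a hierarchically hyperbolic group (HHG) with finitely generated kernel. We show that its Euler class is bounded, so that the extension is a HHG, whenever it is a hierarchically hyperbolic space, and also whenever its kernel is undistorted. This answers two questions of Fournier-Facio, Mangioni, and Sisto. The main ingredient is a gap theorem: an unbounded Euler class forces distortion at least $n^{3/2}$. As a consequence, Gromov's conjecture on bounded primitives of $2$-forms, which fails for CAT(0) groups, holds for HHG. We also prove that central quotients of HHG are virtually HHG, with no assumption on containers.
\end{abstract}
\maketitle

\section{Introduction}
Let $1\to K\to E\to G\to1$ be a central extension of a finitely generated group, with $K$ finitely generated. It is \emph{bounded} if some bounded cocycle represents its Euler class $[E]\in H^2(G;K)$. It is \emph{quasi-isometrically trivial} if there is a quasi-isometry $E\to K\times G$ which coarsely commutes with the projections to $G$. Gersten proved that the first property implies the second \cite{Ger}, and $G$ has \emph{property QITB} if the converse holds for all its extensions \cite{FS}.

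Fournier-Facio, Mangioni, and Sisto showed that, if $G$ is a hierarchically hyperbolic group (HHG), then $E$ is a HHG precisely when the extension is bounded \cite[Theorem 3.12]{FFMS}; one direction builds on \cite{AHPZ}. Their proof of boundedness needs $E$ to act on the hierarchical structure. They ask what happens if $E$ is merely a hierarchically hyperbolic space (HHS), a condition which only depends on its quasi-isometry type.

\begin{problem}[{\cite[Remark 3.14]{FFMS}}]\label{prob}
Let $G$ be a HHG. Must a central extension of $G$ which is a HHS be quasi-isometrically trivial? Does $G$ have property QITB?
\end{problem}

We answer both questions positively, for every HHG.

\begin{thm}[see Subsection~\ref{sec:mainproof}]\label{thm:main}
For a central extension $1\to K\to E\to G\to1$ with $G$ a HHG and $K$ finitely generated, the following conditions are equivalent:
\begin{enumerate}
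\item the extension is bounded;
\item $E$ is a hierarchically hyperbolic group;
\item the extension is quasi-isometrically trivial;
\item $E$ is a hierarchically hyperbolic space;
\item $E$ is a coarse median space of finite rank;
\item $K$ is undistorted in $E$.
\end{enumerate}
If they fail, the distortion function of $K$ in $E$ is at least $cn^{3/2}$, for some $c>0$ and all large $n$.
\end{thm}

No equivariance is required in (4) or (5). Thus, among central extensions of HHG, being a HHG is a quasi-isometry invariant. Among all groups it is not even a commensurability invariant \cite{PS}.

Theorem~\ref{thm:main} rests on a statement about real cohomology. A $2$-cocycle $\omega$ assigns a signed area to each loop in a Cayley graph. Let $\Delta_\omega(n)$ be the largest area of a loop of length at most $n$.

\begin{thm}[see Theorem~\ref{thm:relative}]\label{thm:gap}
Let $G$ be a HHG. A class $[\omega]\in H^2(G;\R)$ is bounded if and only if $\liminf_n\Delta_\omega(n)/n^{3/2}=0$.
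\end{thm}

Gromov conjectured that a closed $2$-form on a closed manifold defines a bounded class whenever its lift to the universal cover has a bounded primitive \cite{Gro}. By \cite{FS}, this holds for a given manifold exactly when the weakly bounded real $2$-classes of its fundamental group are bounded. For weakly bounded classes $\Delta_\omega$ is at most linear, so we get:

\begin{cor}
Gromov's conjecture holds for all closed Riemannian manifolds whose fundamental group is a HHG.
\end{cor}

Property QITB was known for hyperbolic groups \cite{NR} and, among others, for amenable groups, right-angled Artin groups, and $3$-manifold groups \cite{FS}. It fails in general \cite{FS}, and even for CAT(0) groups \cite{AM}. More recently, boundedness was obtained when $E$ has property QT \cite{TW}, and when $E$ has a suitable semisimple action on a HHS, for instance when it is a subgroup of a HHG \cite{AH}. Like \cite{FFMS}, these two results start from an action of $E$, which Problem~\ref{prob} does not provide.

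Our last result removes the hypothesis of clean containers from \cite[Theorem 3.15]{FFMS}. The passage to a finite-index subgroup is necessary, by \cite[Remark 3.16]{FFMS}.

\begin{thm}[see Subsection~\ref{sec:quot}]\label{thm:quot}
If $K$ is a finitely generated central subgroup of a HHG $E$, then $E/K$ has a finite-index subgroup which is a HHG.
\end{thm}

\subsection*{Outline of sections and arguments}
Call a class \emph{slow} if it satisfies the growth condition of Theorem~\ref{thm:gap}. Section~\ref{sec:area} treats two basic situations. Hyperbolic spaces are handled by the optimal paths of Neumann and Reeves. For a cocompact lattice in a product of two locally compact groups, we show that a slow class is a sum of classes coming from the factors. The reason is that the mixed part of a harmonic representative has size $\sqrt n$ along a random path of length $n$ in one factor. Following it for $n$ steps in the other factor sweeps out area $n^{3/2}$.

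Section~\ref{sec:HHG} finds such lattices inside a HHG. The axioms do not ask product regions to be cocompact, but we show that those defined by orthogonal complements are. Up to finite index and a central subgroup, their stabilisers are lattices in products.

In Section~\ref{sec:slow} we prove Theorem~\ref{thm:gap}. We discard domains from the bottom of the hierarchy upwards. At each stage we correct the cocycle so that it is bounded on triples which look bounded in the remaining domains. When no domain is left, the cocycle is bounded.

In Section~\ref{sec:ext} we use differentiation in an asymptotic cone to show that coarse median extensions have slow Euler class. We then prove Theorems~\ref{thm:main} and~\ref{thm:quot}.

\section{Bounded classes and area growth}\label{sec:area}
This section contains the cohomological tools, none of which involves hierarchies. The main one is Proposition~\ref{prop:split}.

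\begin{notn}
We write $a\sim b$ if the distance between $a$ and $b$ is bounded in terms of the data fixed at that point of the argument.
\end{notn}

An \emph{$n$-cochain} on a group $H$ is an $H$-invariant alternating function $H^{n+1}\to\R$, and \emph{cocycle} means $2$-cocycle.

\begin{defn}
Let $d$ be a pseudometric on $H$. A function on $H^{n+1}$ is \emph{$d$-tame} if, for every $r$, it is bounded on the tuples of diameter at most $r$. A cocycle $\omega$ is \emph{$d$-tamely bounded} if $\omega-\delta f$ is bounded for some $d$-tame $1$-cochain $f$.
\end{defn}

Antisymmetrisation commutes with $\delta$ and preserves tameness and cohomology classes. We apply it tacitly when a construction gives a non-alternating cochain.

Given a cocycle $\omega$, put $F(x,y)=\omega(1,x,y)$. This function satisfies $\delta F=\omega$, but is not invariant. For a sequence $\gamma=(x_0,\dots,x_n)$ let $F(\gamma)=\sum F(x_i,x_{i+1})$. If $x_n=x_0$ we call this the \emph{area} $A(\gamma)$. It equals $\sum\omega(x_0,x_i,x_{i+1})$, so it is invariant under translation.

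\begin{defn}
If $H$ is finitely generated, $\Delta_\omega(n)$ is the maximum of $|A(\gamma)|$ over the loops of length at most $n$ in a fixed locally finite Cayley graph. We call $\omega$ \emph{slow} if $\liminf\Delta_\omega(n)/n^{3/2}=0$.
\end{defn}

Write $\Delta'\preceq\Delta$ if $\Delta'(n)\le C\Delta(Cn)+Cn$ for some $C$. Adding a coboundary, changing generators, or pulling back to a finitely generated group replaces $\Delta_\omega$ by a function $\preceq\Delta_\omega$, and so preserves slowness. Recall that a class is \emph{weakly bounded} if it has an inhomogeneous representative $w$ with $w(\cdot,g)$ bounded for each $g$. Then $F$ can be taken bounded on edges. So weakly bounded classes, and in particular bounded ones, have $\Delta_\omega(n)=O(n)$.

The second item below adapts the argument of \cite{NR}.

\begin{lemma}\label{lem:basic}
Let $d$ be a left-invariant pseudometric on $H$. A $d$-tame cocycle $\omega$ is $d$-tamely bounded in each of the following cases:
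\begin{enumerate}
\item its restriction to a finite-index subgroup $H'$ is $d$-tamely bounded;
\item $d$ has the same bounded sets as a hyperbolic Cayley graph of $H$, which need not be locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any subgroup $H'$, $1$-cochain $f$ on $H'$, and $H'$-equivariant map $p\colon H\to H'$, the $H'$-invariant function
\begin{equation}\label{eq:extend}
f^p(x,y)=f(px,py)+A(x,y,py,px,x)
\end{equation}
satisfies $\omega-\delta f^p=p^*(\omega-\delta f)$. If the index is finite then $d(x,px)$ is bounded, so $f^p$ is tame when $f$ is. Now average its finitely many $H$-translates.

(2) We may assume that $d$ is the graph metric. Tameness and the linear isoperimetric inequality give $\lambda\ge1$ with $|A(\gamma)|\le\lambda|\gamma|$ for all edge loops. Let $D(x,y)$ be the infimum of $F(\gamma)+2\lambda|\gamma|$ over edge paths from $x$ to $y$. If $\gamma_0$ is a geodesic with the same endpoints, then
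\[F(\gamma)+2\lambda|\gamma|\ge F(\gamma_0)+\lambda|\gamma|-\lambda|\gamma_0|.\]
Hence $D-F$ is finite, invariant and tame, and a path within $1$ of the infimum has length at most $3d(x,y)+1$. Its subpaths are also within $1$ of the infimum, so it is a uniform quasigeodesic. The Morse lemma and the triangle inequality for $D$ give $D(x,y)\sim D(x,m)+D(m,y)$ for $m$ uniformly close to $\gamma_0$. Taking $m$ to be the centre of a triangle, we see that $F'(x,y)=\frac12(D(x,y)-D(y,x))$ has bounded coboundary. Set $f=F-F'$.
\end{proof}

\subsection{Lattices in products}
Let $\Gamma$ be finitely presented, and let $L=L_1\times L_2$ be a product of locally compact second countable groups. Let $\theta=(\theta_1,\theta_2)\colon\Gamma\to L$ be a homomorphism with finite kernel and discrete cocompact image. Shrinking the $L_i$, we assume that each $\theta_i$ has dense image. The $L_i$ are unimodular and compactly presented (see \cite{CH}), and $M=\theta(\Gamma)\backslash L$ has an $L$-invariant probability measure.

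Fix large symmetric, open, relatively compact identity neighbourhoods $S_i$ generating $L_i$. Random walks on $L_i$ have steps uniformly distributed in $S_i$, and $P_i$ is the Markov operator $P_iu(x)=\Ex\,u(xs)$, $s\in S_i$.

Choose a continuous, compactly supported $\xi\ge0$ on $L$ whose $\Gamma$-translates sum to $1$. A cochain $u$ on $\Gamma$ gives a continuous $\Gamma$-invariant function
\[\h u(x_0,\dots,x_n)=\sum_{a_0,\dots,a_n\in\Gamma}u(a_0,\dots,a_n)\prod_i\xi(\theta(a_i)^{-1}x_i)\]
on $L^{n+1}$. This commutes with $\delta$, and $u\mapsto\theta^*\h u$ induces the identity in cohomology.

We first prove a variant of the Burger--Monod splitting of quasimorphisms \cite{BM}. The use of biharmonic representatives and double ergodicity follows \cite{BH,Kai}.

\begin{prop}\label{prop:parallel}
Let $f$ be a $1$-cochain on $\Gamma$. Suppose that $\delta f(a_0,a_1,a_2)$ is bounded whenever the $\theta_2(a_i^{-1}a_j)$ range in a compact set. Then $f(a,b)\sim f(a',b')$ whenever $\theta_2(a^{-1}b)$, $\theta_2(a'^{-1}b')$, $\theta_1(a^{-1}a')$ and $\theta_1(b^{-1}b')$ range in compact sets.
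\end{prop}

\begin{proof}
Call $(x,y)\in L^2$ \emph{horizontal} if $x^{-1}y\in L_1$. It suffices to bound $\h f(xt,yt)-\h f(x,y)$ uniformly over horizontal pairs and $t\in L_2$. The hypothesis gives a bound for $t$ in a compact set.

Let $w_n,w_n'$ be independent random walks on $L_1$, and put $u_n(x)=\Ex\,\h f(x,xw_n)$, a function on $M$. Uniformly in $n$, we have $P_1u_n\sim u_{n+1}\sim u_n$ and $P_2u_n\sim u_n$. As the $S_i$ are large, there is $\epsilon>0$ with $P_1P_2u\ge\epsilon\int_Mu$ for all $u\ge0$. So $P_1P_2$ contracts oscillation by the factor $1-\epsilon$, and the $u_n$ have uniformly bounded oscillation. By antisymmetry $\int_Mu_n=0$, so the $u_n$ are uniformly bounded.

It follows that $\Ex\,\h f(xw_m,yw'_n)\sim\h f(x,y)$ on horizontal pairs, uniformly in $m,n$. Average over $1\le m,n\le N$ and take a weak-$*$ limit. We get an invariant antisymmetric function $f^*\sim\h f$, defined on almost all horizontal pairs, which is $P_1$-harmonic in each variable. Fix $t$. Then $\beta(x,y)=f^*(xt,yt)-f^*(x,y)$ is bounded, antisymmetric, and harmonic in each variable. Since $\h f$ is continuous, it is enough to prove that $\beta=0$ almost everywhere.

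Let $x_n=x_0w_n$, with $x_0$ uniform in $M$. For $n\ge1$ put
\[e_n=\Ex\,|\beta(x_0,x_{n+1})-\beta(x_0,x_n)|^2.\]
The sequence $\beta(x_0,x_n)$ is a bounded martingale, so $\sum e_n<\infty$. The walk is reversible, so averaging over $x_0$ given $x_1,x_2,\dots$ and applying Jensen's inequality gives $e_{n+1}\ge e_n$. Hence all $e_n$ vanish. As $S_1$ generates $L_1$, the function $\beta(x,y)$ essentially depends only on $x$. By antisymmetry it is zero.
\end{proof}

The decomposition of harmonic cochains by type used next is modelled on \cite{MS}.

\begin{prop}\label{prop:split}
For $i=1,2$ let $d_i$ be a left-invariant pseudometric on $\Gamma$ for which $\theta_i$-preimages of compact sets are bounded. Then every slow $(d_1+d_2)$-tame cocycle $\omega$ is cohomologous to a sum $\omega_1+\omega_2$, where $\omega_i$ is a slow $d_i$-tame cocycle.
\end{prop}

\begin{proof}
\textbf{Step 1: the two summands.} Let $x^{(i)}\in L_i\le L$ be the $i$-th component of $x\in L$, and set
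\[\bar\omega_i(x,y,z)=\int_M\h\omega(gx^{(i)},gy^{(i)},gz^{(i)})\,dg,\qquad\omega_i=\theta^*\bar\omega_i.\]
The cocycle $\bar\omega_i$ is $L$-invariant. There are relatively compact open sets $O_i\subseteq L_i$ such that $\omega_1(a_0,a_1,a_2)$ is an average of values $\omega(b_0,b_1,b_2)$ with
\[\theta_1(b_j^{-1}b_k)\in O_1\theta_1(a_j^{-1}a_k)O_1,\qquad\theta_2(b_j^{-1}b_k)\in O_2.\]
By density, $b_j^{-1}b_k\in\theta_1^{-1}(O_1)\,a_j^{-1}a_k\,\theta_1^{-1}(O_1)$. So $(d_1+d_2)(b_j,b_k)\sim d_1(a_j,a_k)$, and $\omega_1$ is $d_1$-tame. Likewise $\omega_2$ is $d_2$-tame.

Consider a loop in $L$ with $n$ steps in $S_1\times S_2$. Its area, for $\h\omega$ or for $\bar\omega_i$, is an average of $\omega$-areas of loops in $\Gamma$ with $n$ bounded steps. So the $\omega_i$ are slow. From now on we measure areas with $\omega_0=\h\omega-\bar\omega_1-\bar\omega_2$. The supremum $a(n)$ of the areas of loops with at most $n$ such steps satisfies $a\preceq\Delta_\omega$. We must show that $\omega_0$ is the coboundary of a $\Gamma$-invariant function.

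\medskip\textbf{Step 2: a harmonic representative.} Let $Y_i$ be the Rips complex with vertex set $L_i$, in which $x,x'$ are adjacent if $x^{-1}x'\in S_i$. Let $C^{p,q}$ consist of the $\Gamma$-invariant functions $u(x_0,\dots,x_p;y_0,\dots,y_q)$ on cells of $Y_1\times Y_2$ which are alternating in each group of variables, and square integrable modulo $\Gamma$ for Haar measure.

The coboundaries $\delta_1,\delta_2$ in the two groups of variables are bounded operators. Up to a constant, $\delta_i^*$ integrates out one variable. So $\delta_1$ commutes with $\delta_2$ and $\delta_2^*$, and the Laplacian of $\delta=\delta_1+(-1)^p\delta_2$ is the sum of the Laplacians of $\delta_1$ and $\delta_2$. These are non-negative and preserve the bidegree.

Let $c$ assign to each $2$-cell the area of its boundary. It is a bounded cellular cocycle. Write $c=h+\lim\delta v_n$ with $h$ harmonic. By the above, each component $h^{p,q}$ is killed by $\delta_1,\delta_2,\delta_1^*,\delta_2^*$. In particular
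\begin{equation}\label{eq:pair}
\langle h^{p,q},c^{p,q}\rangle=\|h^{p,q}\|^2.
\end{equation}
Since $\delta_2h^{2,0}=0$, the function $h^{2,0}$ does not depend on $y_0$. It is then invariant under $\theta_1(\Gamma)$, hence under $L$ by density. By the choice of $\bar\omega_1$, the average of $c^{2,0}$ over the $L$-translates of any triangle is zero. So \eqref{eq:pair} gives $h^{2,0}=0$. Similarly $h^{0,2}=0$.

\medskip\textbf{Step 3: the mixed part.} Take $(x,y_0)$ uniform in $M$, let $x'$ be one random step from $x$, and let $\mathbf y=(y_0,\dots,y_n)$ be an independent random walk in $L_2$. Let $h_j$ and $c_j$ be the values of $h$ and $c$ on the square $(x,x';y_{j-1},y_j)$. By \eqref{eq:pair}, $\Ex\,h_jc_j=\Ex\,h_j^2=\eta^2$, where $\eta$ is a fixed positive multiple of $\|h^{1,1}\|$.

As $\delta_2^*h^{1,1}=0$, the integral of $h_j$ over either $y_{j-1}$ or $y_j$ vanishes. Integrating from the appropriate end of the walk gives $\Ex\,h_jh_k=\Ex\,h_jc_k=0$ for $j\ne k$. Therefore $X=\sum h_j$ and $R=R(x,x';\mathbf y)=\sum c_j$ satisfy
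\[\Ex\,XR=\Ex\,X^2=n\eta^2.\]

Put $\lambda=a(4n)/n$. For a path $x=x_0,\dots,x_m$ in $Y_1$, the sum $\sum R(x_{i-1},x_i;\mathbf y)$ is the area of an $m\times n$ rectangle. Cutting it into pieces of width at most $n$, we bound it by $\lambda m+a(4n)$. So
\[\psi(x;\mathbf y)=\sup\Big\{\sum_{i=1}^mR(x_{i-1},x_i;\mathbf y)-\lambda m\Big\},\]
the supremum being over all such paths, is bounded, invariant, and lower semicontinuous. Prepending an edge to a path shows that $|R-\psi(x;\mathbf y)+\psi(x';\mathbf y)|\le\lambda$. Since $\delta_1^*h^{1,1}=0$, the variable $X$ is orthogonal to $\psi(x;\mathbf y)$ and to $\psi(x';\mathbf y)$. Thus
\[n\eta^2=\Ex\,XR\le\lambda\,\Ex|X|\le\lambda\eta\sqrt n.\]
This gives $a(4n)\ge\eta n^{3/2}$ for all $n$, and slowness forces $\eta=0$.

\medskip\textbf{Step 4: conclusion.} We now know that $c=\lim\delta v_n$ in $L^2$. As $S_i$ is large, it contains a compact set whose Rips complex $Y_i'$ is simply connected. Let $T$ average each variable over right translates by a small identity neighbourhood. This is a chain map from $L^2$-cochains to everywhere defined invariant cochains on $Y'=Y_1'\times Y_2'$, and $\delta Tv_n\to Tc$ pointwise. The usual prism homotopy, applied in each factor, shows that $Tc-c$ is the coboundary of an invariant cochain on $Y'$.

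So $c|_{Y'}$ is a pointwise limit of such coboundaries, and it vanishes on every finite chain which is a cycle modulo $\Gamma$. By linear algebra, $c|_{Y'}=\delta v$ with $v$ invariant. Given $x,y\in L$, take an edge path $\gamma$ from $x$ to $y$ in $Y'$, close it up by the single step $(y,x)$, and subtract the area of this loop from $v(\gamma)$. The result $f(x,y)$ does not depend on $\gamma$, because $Y'$ is simply connected. It is invariant, and $\delta f=\omega_0$.
\end{proof}

\section{Product regions of hierarchically hyperbolic groups}\label{sec:HHG}
Here we single out a family of subgroups of a HHG to which the previous section applies. We use the definition of a HHG $(G,\frakS)$ from \cite[Definitions 3.1 and 3.2]{FFMS}, with $G$ itself as the underlying space. We let $d_U(x,y)$ be the Hausdorff distance between $\pi_U(x)$ and $\pi_U(y)$ in $\C U$.

Let $\U$ be the set of unbounded domains; the other coordinate spaces are uniformly bounded. For $V\in\U$ and $\tau,\A\subseteq\U$ put
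\[\U_V=\{U\in\U: U\nest V\},\qquad\tau^\perp=\{U\in\U:U\perp T\text{ for all }T\in\tau\},\]
\[d_\A=\sup_{U\in\A}d_U,\qquad D_V=d_{\U_V},\]
with $d_\emptyset=0$. We abbreviate $d_\A$-tame to \emph{$\A$-tame}. A domain is \emph{$r$-relevant} for $(x,y)$ if $d_U(x,y)\ge r$. Recall that $\rho^V_U$ is defined unless $U\nest V$ or $U\perp V$. We need the following facts, in which $r_0$ and all errors depend only on the structure.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:unique} The $d_\U$-bounded subsets of $G$ are the finite ones (uniqueness axiom).
\item\label{H:pass} For $r\ge r_0$, the $r$-relevant domains of a pair form a finite subset of $\U$, whose number of maximal elements is bounded in terms of $r$ \cite[Lemma 2.5, Theorem 4.5]{BHS2}.
\item\label{H:between} If $V$ is $r_0$-relevant for $(x,y)$, then each $\rho^V_U$ is uniformly close to a geodesic from $\pi_U(x)$ to $\pi_U(y)$ (consistency and bounded geodesic image).
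\item\label{H:rho} If $V,V'$ are not transverse, then $\rho^V_U\sim\rho^{V'}_U$ whenever both are defined (consistency and \cite[Lemma 1.5]{DHS}).
\item\label{H:mix} For $V\in\frakS$ and $x,y\in G$ there is $m_V(x,y)\in G$ whose projection to $\C U$ is uniformly close to $\pi_U(y)$ if $U\nest V$, to $\pi_U(x)$ if $U\perp V$, and to $\rho^V_U$ otherwise \cite[Construction 5.10]{BHS2}.
\item\label{H:median} Every HHS has a coarse median of finite rank, which projects uniformly close to the centre of the corresponding triangle in each $\C U$ \cite[Theorem 7.3]{BHS2}. In particular $G$ is finitely presented.
\item\label{H:eyries} For every $H\le G$, the maximal domains among those with $\pi_U(H)$ unbounded form a finite, $H$-invariant, pairwise orthogonal set \cite[Theorem 5.1]{PS}.
\end{enumerate}

Finally, $P_V(r)$ is the set of $x\in G$ with $d_U(x,\rho^V_U)\le r$ for all $U\in\U$ for which $\rho^V_U$ is defined.

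\subsection{Closed domains}
The next lemma is a coarse counterpart of the cocompactness of orthogonal complements in cube complexes \cite{HS}.

\begin{lemma}\label{lem:perp}
If $\tau\subseteq\U$ is finite, then $\tau^\perp$ has finitely many maximal elements, and they are pairwise orthogonal. For each of them, say $W$, the stabiliser of $W$ is coarsely dense in $(G,D_W)$.
\end{lemma}

\begin{proof}
Let $G_\tau$ be the pointwise stabiliser of $\tau$. Given $x\in G$, apply $y\mapsto m_V(y,1)$ successively for all $V\in\tau$, and call the result $x'$. Then $d_{\tau^\perp}(x,x')$ and $d_{\U-\tau^\perp}(1,x')$ are bounded independently of $x$.

For $V\in\tau$ fix $a,b\in G$ with $d_V(a,b)$ large. By \ref{H:unique}, the points $m_V(x',a)$ and $m_V(x',b)$ are at bounded distance from $x'$, and $V$ is $r_0$-relevant for them. By \ref{H:pass}, $x'^{-1}V$ takes finitely many values as $x$ varies. So the points $x'$ lie in finitely many right cosets of $G_\tau$, and $G_\tau$ is coarsely dense for $d_{\tau^\perp}$.

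Thus each $U\in\tau^\perp$ is nested in one of the domains $W$ given by \ref{H:eyries} for $G_\tau$. A finite-index subgroup of $G_\tau$ fixes $W$ and has unbounded orbits in $\C W$, so $\rho^V_W$ cannot be defined for $V\in\tau$. As $U\perp V$ excludes $W\nest V$, we get $W\in\tau^\perp$. All the claims follow.
\end{proof}

\begin{defn}
A domain is \emph{closed} if it is maximal in $\tau^\perp$ for some finite, possibly empty, $\tau\subseteq\U$.
\end{defn}

\begin{lemma}\label{lem:closed}
The following hold.
\begin{enumerate}
\item If $W$ is closed, then $\U_W=\tau_W^\perp$ for some finite $\tau_W\subseteq\U$.
\item Each $U\in\U$ is nested in a smallest closed domain $\h U$, and $\h U^\perp=U^\perp$.
\item For every $r$, only finitely many closed $W$ satisfy $1\in P_W(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $W$ is maximal in $\tau^\perp$, add the other maximal elements to $\tau$.

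(2) Let $\tau$ be the set of maximal elements of $U^\perp$, and let $\h U$ be the maximal element of $\tau^\perp$ containing $U$. Then $\h U^\perp=U^\perp$. If $U\nest W$ with $W$ closed, then $\tau_W\subseteq U^\perp=\h U^\perp$, so $\h U\nest W$.

(3) There are finitely many orbits of domains. So it suffices to fix $W$ and show that $x^{-1}W$ takes finitely many values for $x\in P_W(r)$. Fix $a,b$ with $d_W(a,b)$ large, and choose $g$ fixing $W$ with $D_W(x,g)$ bounded. Then $m_W(x,ga)$ and $m_W(x,gb)$ are at bounded distance from $x$, and $W$ is $r_0$-relevant for them. Conclude by \ref{H:pass}.
\end{proof}

\begin{defn}
A \emph{simplex} is a set $\sigma$ of pairwise non-transverse closed domains. Its pointwise stabiliser is $G_\sigma$. We put $P_\sigma(r)=\bigcap_{V\in\sigma}P_V(r)$ and $\D_\sigma=\bigcap_{V\in\sigma}(\U_V\cup V^\perp)$, with $\D_\emptyset=\U$. The maximal elements of $\D_\sigma$ are the \emph{factors} of $\sigma$.
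\end{defn}

Simplices have uniformly bounded size \cite[Lemma 2.2]{BHS2}. By Lemma~\ref{lem:closed}(1), $\D_\sigma$ is a finite union of mutually orthogonal sets of the form $\tau^\perp$. So the factors are closed, finite in number, and pairwise orthogonal, and $\D_\sigma$ is stable under $U\mapsto\h U$. If $V\in\D_\sigma$ is closed, then $\sigma\cup\{V\}$ is a simplex having $V$ as a factor. It is strictly larger than $\sigma$ if $V$ is not a factor of $\sigma$.

\begin{notn}\label{notn:H}
Until the end of Section~\ref{sec:slow}, $\sigma$ is a simplex and $H$ is a finite-index subgroup of $G_\sigma$. The stabiliser of $V$ in $H$ is $H_V$.
\end{notn}

We have $H\subseteq P_\sigma(r)$ for some $r$. Conversely, each $P_\sigma(r)$ lies in a bounded neighbourhood of $H$, by Lemma~\ref{lem:closed}(3). Together with \ref{H:rho}, this has three consequences.
\begin{itemize}
\item For $x\in H$ and $V\in\D_\sigma$, we may and do choose $m_V(x,y)$ in $H$, equivariantly, with errors independent of $V,x,y$.
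\item $H$ has finitely many orbits of closed domains in $\D_\sigma$, and of orthogonal pairs of these. Indeed, applying $m_V$ and then $m_{V'}$ gives a point of $H\cap P_V(r)\cap P_{V'}(r)$ for a uniform $r$, and Lemma~\ref{lem:closed}(3) applies.
\item Composing the maps $x\mapsto m_V(x,x)$ for $V\in\sigma$ gives a coarsely Lipschitz coarse retraction $G\to H$. So $H$ is finitely presented.
\end{itemize}

\begin{defn}
A set $\A\subseteq\D_\sigma$ is \emph{admissible} if it is $H$-invariant, upward closed in $\D_\sigma$, and contains $U$ whenever it contains $\h U$.

A \emph{$V$-pair with constant $r$} is a pair $(x,y)$ with $x\in P_V(r)$ and $d_{\U-\U_V}(x,y)\le r$. Two such pairs $(x,y),(x',y')$ are \emph{parallel} if $D_V(x,x'),D_V(y,y')\le r$.
\end{defn}

\begin{lemma}\label{lem:chain}
Let $\A$ be admissible. For every $r$ there is $C$ with the following property. Any $x,y\in H$ with $d_\A(x,y)<r$ are joined in $H$ by a sequence of at most $C$ steps, each of which has word length at most $C$, or is a $V$-pair with constant $C$ for some closed $V\in\D_\sigma-\A$.
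\end{lemma}

\begin{proof}
Enlarge $r\ge r_0$ so that all $r$-relevant domains lie in $\D_\sigma-\A$. The \emph{level} of a domain is the length of the longest nesting chain below it. Let $\ell$ be the largest level of an $r$-relevant domain, and let $N$ be the number of those of level $\ell$. By \ref{H:pass}, $N$ is bounded in terms of $r$. We induct on $\ell$ and then on $N$, for all $r$ at once. If no domain is relevant, use \ref{H:unique}.

Otherwise let $T$ be relevant of level $\ell$, and put $x'=m_T(x,x)$ and $y'=m_T(x,y)$. Since $\h T^\perp=T^\perp$, \ref{H:rho} shows that $(x',y')$ is a $\h T$-pair with uniform constant. Also $\h T\notin\A$. By \ref{H:between}, there is a uniform $c$ such that every $(r+c)$-relevant domain for $(x,x')$ or $(y',y)$ is $r$-relevant for $(x,y)$ and different from $T$. So the inductive hypothesis applies to these two pairs.
\end{proof}

\subsection{Stabilisers as lattices}
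Call a factor $W$ a \emph{line} if $\C W$ is a quasiline. In this subsection we assume, after passing to finite index, that $H$ fixes each factor and both ends of each line.

The action of $H$ on each factor is cobounded, so a factor which is not a line has at least three boundary points. A line $W$ has a homogeneous Busemann quasimorphism $q_W$, and $|q_W(x)-q_W(y)|$ is coarsely comparable to $d_W(x,y)$ (see \cite[Example 2.7]{FFMS}). Let $q\colon H\to\R^k$ collect these quasimorphisms. The first item below is a version of \cite[Proposition 3.2]{ANS}.

\begin{lemma}\label{lem:rigid}
Let $W$ be a factor.
\begin{enumerate}
\item If $W$ is a line, then $\U_W=\{W\}$.
\item Otherwise there is $C_0$ with the following property, where displacements are measured with $D_W$. For every $r$ and every finite $\Sigma\subseteq H$ there is a finite $\Sigma'\subseteq H$ such that, if $g\in H$ moves each point of $\Sigma'$ by at most $r$, then it moves each point of $\Sigma$ by at most $C_0$.
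\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $U\propnest W$ is unbounded. The set $B=m_U(1,G)\subseteq H$ has bounded projection to $\C W$ and unbounded projection to $\C U$. The diameter of $\pi_W(Bg)$ is bounded independently of $g\in H$, and this set is far from $\rho^U_W$ if $q_W(g)$ is large. Then $\pi_U(Bg)$ is bounded, by bounded geodesic image. This is absurd, as $Bg$ is at finite Hausdorff distance from $B$.

(2) By translation it suffices to treat $\Sigma=\{1\}$. Choose $x_1,x_2,x_3\in H$ whose projections to $\C W$ span a tripod with legs much longer than $r$. Their coarse median is uniformly close to $H$, so after translating it is uniformly close to $1$. Let $\Sigma'=\{x_1,x_2,x_3\}$. For $U\nest W$, we must compare the centres in $\C U$ of the triples $(x_i)$ and $(gx_i)$.

For $U=W$ they are uniformly close, because the legs are long. Let $U\propnest W$. If $\rho^U_W$ is far from all geodesics $[\pi_W(x_i),\pi_W(gx_i)]$, then $\pi_U(x_i)\sim\pi_U(gx_i)$ for all $i$, by bounded geodesic image. If it is close to one of them, say the first, then $x_2,x_3,gx_2,gx_3$ have uniformly close projections to $\C U$. In both cases the centres are close, with a bound independent of $r$.
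\end{proof}

The groups $L_W$ below are topological completions in the sense of Margolis \cite{Mar}. The commutator argument for discreteness is in the spirit of \cite{KL01}.

\begin{prop}\label{prop:lattice}
After replacing $H$ by a finite-index subgroup, the following exist.
\begin{enumerate}
\item For each factor $W$ which is not a line, a homomorphism $\theta_W$ from $H$ to a locally compact second countable group $L_W$, such that a subset of $H$ has relatively compact image if and only if it is $D_W$-bounded.
\item A finitely generated free abelian central subgroup $Z\le H$, such that $\theta=(\theta_W)$ descends to a homomorphism $\Gamma=H/Z\to\prod L_W$ with finite kernel and discrete cocompact image.
\item A section $s\colon\Gamma\to H$ such that $q\circ s$ is bounded and $s(a)s(b)s(ab)^{-1}$ takes finitely many values.
\end{enumerate}
Moreover, the map $(\theta,q)$ is proper.
\end{prop}

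\begin{proof}
For finite $\Sigma\subseteq H$, let $N(\Sigma)$ be the set of $g$ with $D_W(gx,x)\le C_0$ for all $x\in\Sigma$. These sets are symmetric and are permuted by conjugation. By Lemma~\ref{lem:rigid}(2), each contains the square of another. So they form a countable base at the identity for a group topology.

On a $D_W$-bounded set, the map $g\mapsto(m_W(1,gx))_{x\in\Sigma'}$ takes finitely many values, by \ref{H:unique}. If $g,g'$ have the same value, then $g^{-1}g'$ moves the points of $\Sigma'$ by a uniform amount. So it lies in $N(\Sigma)$ for a suitable $\Sigma'$. Hence the $D_W$-bounded sets are exactly the precompact ones. The Hausdorff completion $L_W$ is therefore locally compact, which proves (1).

Put $L=\prod L_W$. The map $(\theta,q)\colon H\to L\times\R^k$ is proper by \ref{H:unique} and Lemma~\ref{lem:rigid}(1). Its image is cocompact, since the maps $m_W$ let us prescribe the factors independently.

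We claim that $\theta(H)$ is discrete. As $q$ is bounded on commutators, properness gives an identity neighbourhood in $L$ which contains no non-trivial image of a commutator. Thus, if $\theta(g)$ is close enough to $1$, it commutes with the images of a finite generating set, hence with $\theta(H)$. Then $D_W(gx,x)$ is bounded over $x\in H$. By Lemma~\ref{lem:rigid}(2), $g$ lies in every $N(\Sigma)$, so $\theta(g)=1$.

It follows that $q$ is proper and coarsely surjective on $N=\ker\theta$. Hence $N$ is finitely generated. As $q$ is conjugation invariant, the elements of $N$ have finite $H$-conjugacy classes. So the centraliser $H'$ of $N$ has finite index in $H$. Replace $H$ by $H'$, and let $Z$ be a torsion-free finite-index subgroup of $H'\cap N$. This gives (2). Finally $q|_Z$ is proper and coarsely surjective, which gives (3).
\end{proof}

\section{Boundedness of slow classes}\label{sec:slow}
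We keep Notation~\ref{notn:H}. The goal of this section is the following relative statement.

\begin{thm}\label{thm:relative}
Let $\A\subseteq\D_\sigma$ be admissible. Every slow $\A$-tame cocycle on $H$ is $\A$-tamely bounded.
\end{thm}

Theorem~\ref{thm:gap} follows by taking $\sigma=\emptyset$, $H=G$ and $\A=\U$, since every cochain is $\U$-tame.

\subsection{Splitting along the factors}
\begin{lemma}\label{lem:parallel}
Let $V\in\D_\sigma$ be closed, and let $f$ be a $1$-cochain on $H$ such that $\delta f$ is $(\U-\U_V)$-tame. For each $r$, we have $f(x,y)\sim f(x',y')$ for all parallel $V$-pairs in $H$ with constant $r$.
\end{lemma}

\begin{proof}
Moving the four points a bounded distance changes the two values by a bounded amount. So we may replace $\sigma$ by $\sigma\cup\{V\}$, and assume that $H$ is as in Proposition~\ref{prop:lattice}. Put $g=x^{-1}y$ and $g'=x'^{-1}y'$.

If $V$ is a line, then $\theta(g),\theta(g')$ lie in a compact set and $q(g)\sim q(g')$. So $g^{-1}g'$ lies in a finite set, and $f(1,g)\sim f(1,g')$.

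Otherwise let $L_1=L_V$, let $L_2$ be the product of the other $L_W$, and put $\bar f(a,b)=f(1,s(a^{-1}b))$ on $\Gamma$. If $\theta_2(a)$ is bounded then so is $d_{\U-\U_V}(1,s(a))$. By Proposition~\ref{prop:lattice}(3), $\bar f$ therefore satisfies the hypothesis of Proposition~\ref{prop:parallel}. As $q(g)$ is bounded, $g$ is at bounded distance from $s(gZ)$, so $f(x,y)\sim\bar f(xZ,yZ)$. The same holds for $(x',y')$, and Proposition~\ref{prop:parallel} concludes.
\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ be as in Proposition~\ref{prop:lattice}, let $\A$ be admissible, and let $W$ be a factor. Put $\A_1=\A\cap\U_W$ and $\A_2=\A\cap W^\perp$. Every slow $\A$-tame cocycle $\omega$ can be written as $\omega_1+\omega_2+\delta f$, where $\omega_i$ is a slow $\A_i$-tame cocycle and $f$ is $\A$-tame.
\end{lemma}

\begin{proof}
\textbf{Step 1: a decomposition with no control on $f$.} Let $\widetilde H$ be the central extension of $H$ by $\R$ defined by $\omega$, with its section $t$. Let $z\in Z$ and $g\in H$, and let $c=[t(z),t(g)]\in\R$. The loop $z^ng^nz^{-n}g^{-n}$ has area $\pm cn^2+O(n)$, so slowness gives $c=0$. Hence the preimage of $Z$ is central, and it splits as $\R\times Z'$.

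The extension $\widetilde H/Z'$ of $\Gamma$ pulls back to $\widetilde H$. Let $\bar\omega$ be the cocycle of its section $t\circ s$. We have $s(a)s(b)=z\,s(ab)$ with $z$ in a finite subset of $Z$. In inhomogeneous notation this gives
\[\bar\omega(a,b)\sim\omega(s(a),s(b))-\omega(z,s(ab)).\]
Let $\A^-$ be $\A$ minus the lines. Since $Z$ is $d_{\A^-}$-bounded, this pseudometric descends to $\Gamma$ up to bounded error. As $q\circ s$ is bounded, the formula shows that $\bar\omega$ is $\A^-$-tame. It is also slow. Indeed, a loop of length $n$ in $\Gamma$ lifts by $s$ to a loop of length $O(n)$ in $H$, with the same area up to $O(n)$.

If $W$ is a line, let $\omega_1=0$ and let $\omega_2$ be the pullback of $\bar\omega$. Otherwise apply Proposition~\ref{prop:split} to $\bar\omega$, with $L_1=L_W$ and $d_i$ induced by $\A_i\cap\A^-$, and pull back to $H$. In both cases $\omega=\omega_1+\omega_2+\delta f$, with $\omega_i$ as required. In particular $\delta f$ is $\A$-tame.

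\medskip\textbf{Step 2: splitting $f$.} Write $m=m_W$. We claim that
\[f(m(e,x),m(e,y))\qquad\text{and}\qquad f(m(x,e),m(y,e))\]
are independent of $e\in H$, up to an error bounded in terms of $d_\A(x,y)$. This is clear for pairs at bounded word distance. By Lemma~\ref{lem:chain} and tameness of $\delta f$, it remains to treat $V$-pairs with $V\in\D_\sigma-\A$ closed. If $V\nest W$, then the pairs in the first expression are parallel $V$-pairs, and those in the second are at bounded word distance. If $V\perp W$ the roles are exchanged. So Lemma~\ref{lem:parallel} proves the claim, uniformly because there are finitely many orbits of $V$.

Put $f_1(x,y)=f(x,m(x,y))$ and $f_2(x,y)=f(m(x,y),y)$. Then $f-f_1-f_2$ is $\A$-tame. If $x_0,x_1,x_2$ have bounded $d_{\A_1}$-diameter, then the points $x_i'=m(x_0,x_i)$ have bounded $d_\A$-diameter. The claim gives $f_1(x_i,x_j)\sim f(x_i',x_j')$, so $\delta f_1$ is $\A_1$-tame. Symmetrically, $\delta f_2$ is $\A_2$-tame. Replace $\omega_i$ by $\omega_i+\delta f_i$, and $f$ by $f-f_1-f_2$.
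\end{proof}

\begin{lemma}\label{lem:top}
Theorem~\ref{thm:relative} holds if every closed domain in $\A$ is a factor.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(1) we may take $H$ as in Proposition~\ref{prop:lattice}. If $\A=\emptyset$, tame cocycles are bounded. Otherwise, repeated use of Lemma~\ref{lem:split} reduces us to $\A=\{U:\h U=W\}$ for a single factor $W$. No two domains in $\A$ are orthogonal, as they all have the same orthogonal complement.

Let $\mathbf F_W$ be the standard HHS whose domains are those nested in $W$ \cite[Section 5]{BHS2}. Form its factored space with respect to all domains nested in some closed $V\propnest W$. By \cite[Proposition 2.4]{BHSa} this is a HHS with the remaining domains, of which the unbounded ones are exactly those in $\A$. A HHS whose bounded domains are uniformly bounded, and which has no orthogonal pair of unbounded domains, is hyperbolic \cite[Corollary 2.16]{BHSq}.

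The group $H$ maps coarsely onto this space. By the distance formula, the distance between the images of $x,y$ is coarsely the sum of those $d_U(x,y)$, $U\in\A$, which exceed a fixed threshold. This sum is $H$-invariant. Joining $x$ to $y$ when it is below a large constant thus gives a hyperbolic Cayley graph, with the same bounded sets as $d_\A$. Apply Lemma~\ref{lem:basic}(2).
\end{proof}

\subsection{Removing an orbit of domains}
\begin{proof}[Proof of Theorem~\ref{thm:relative}]
We use downward induction on $|\sigma|$, and then induction on the number of $H$-orbits of closed domains in $\A$. Let $\omega$ be slow and $\A$-tame. By Lemma~\ref{lem:top} we may assume that some minimal closed domain $V$ of $\A$ is not a factor. By minimality, $\A\cap\U_{V'}=\{U:\h U=V'\}$ for $V'\in HV$. These sets are pairwise disjoint, and removing them from $\A$ leaves an admissible set $\A'$.

It suffices to find an $\A$-tame $f$ such that $\omega-\delta f$ is $\A'$-tame. Indeed, the inductive hypothesis then applies to $\omega-\delta f$, and $\A'$-tame cochains are $\A$-tame.

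\medskip\textbf{Step 1: local corrections.} Let $\nu_{V'}(x)$ be the supremum of $d_U(x,\rho^{V'}_U)$ over those $U\in\A$ for which it is defined. The simplex $\sigma\cup\{V\}$ is larger than $\sigma$. Applying the theorem to $\A\cap\D_{\sigma\cup\{V\}}$, we get an $\A$-tame cochain on $H_V$ whose coboundary is at bounded distance from $\omega|_{H_V}$. Extend it to $H$ by \eqref{eq:extend}, using an $H_V$-equivariant $p\colon H\to H_V$ with $p(x)\sim m_V(x,x)$. Note that $d_\A(x,px)\sim\nu_V(x)$.

Translating, we get an $H$-equivariant family of antisymmetric functions $f_{V'}$ on $H^2$, for $V'\in HV$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\delta(F-f_{V'})$ is uniformly bounded;
\item $f_{V'}(x,y)$ is bounded in terms of $\nu_{V'}(x)$ and $d_\A(x,y)$.
\end{enumerate}

An \emph{$r$-side} is a pair $(x,y)\in H^2$ with one of the following labels:
\begin{itemize}
\item \emph{short}, which requires $d_\A(x,y)\le r$; its \emph{weight} is $F(x,y)$;
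\item \emph{of type $V'\in HV$}, which requires $\nu_{V'}(x),\nu_{V'}(y)\le r$ and $d_{\A-\U_{V'}}(x,y)\le r$; its weight is $(F-f_{V'})(x,y)$.
\end{itemize}

\textbf{Step 2: polygons.} We claim that the total weight of a closed polygon made of $n$ $r$-sides is bounded in terms of $n$ and $r$. We induct on the number of typed sides, for all $n,r$ at once. All bounds in this step may depend on $n,r$.

If all sides are short, the claim is tameness of $\omega$. If a typed side has bounded $d_\A$-length, we may relabel it as short by (b), and we are done. This happens when its type $V'$ occurs only once, because the other sides have bounded length in every $U\in\A\cap\U_{V'}$.

So we may assume that some type is repeated. Take a shortest subpath $x,y_0,\dots,y_l,z$ whose first and last sides have the same type $V'$. The types of the sides between them are pairwise distinct, and differ from $V'$. Suppose one of these types, $V''$, is not orthogonal to $V'$. Then $\rho^{V'}_U$ is defined whenever $\h U=V''$, and both $y_0$ and $y_l$ project close to it. So the side of type $V''$ has bounded $d_\A$-length, and again we are done.

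We are left with the case where all intermediate types are orthogonal to $V'$. Then $\nu_{V'}(y_i)$ is bounded for all $i$. Put $y_i'=m_{V'}(y_i,x)$, so that $d_{\A-\U_{V'}}(y_i,y_i')$ is bounded, and replace the subpath by $x,y_0',\dots,y_l',z$. For a larger constant, $(x,y_0')$ is short, $(y_i',y_{i+1}')$ has the same label as $(y_i,y_{i+1})$, and $(y_l',z)$ has type $V'$. The new polygon has fewer typed sides, so it remains to compare weights.

By (a), the sums of $F-f_{V'}$ along the two subpaths agree up to bounded error. By (b), $f_{V'}$ is bounded on their short sides. So we only need to show that, if $(y_i,y_{i+1})$ has type $V''$, then $\psi=f_{V'}-f_{V''}$ satisfies
\begin{equation}\label{eq:swap}
\psi(y_i,y_{i+1})\sim\psi(y_i',y_{i+1}').
\end{equation}
The function $\psi$ is invariant under $H_{V'}\cap H_{V''}$ and has bounded coboundary. The points
\[a=m_{V''}(m_{V'}(y_i,y_i),y_i),\quad b=m_{V''}(a,y_{i+1}),\quad a'=m_{V'}(a,x),\quad b'=m_{V'}(b,x)\]
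are at bounded $d_\A$-distance from $y_i,y_{i+1},y_i',y_{i+1}'$ respectively. By (b) we may use them in \eqref{eq:swap} instead. Now $(a,b)$ and $(a',b')$ are parallel $V''$-pairs in $P_{\sigma\cup\{V',V''\}}(C)$, for a uniform $C$. Translate $(V',V'')$ to one of finitely many orbit representatives, and move the four points a bounded distance into $H_{V'}\cap H_{V''}$. Lemma~\ref{lem:parallel}, applied to this group, gives \eqref{eq:swap}.

\medskip\textbf{Step 3: conclusion.} Apply Lemma~\ref{lem:chain} to $\A'$. Each step it produces is a short side or a typed side. So we can join every $x,y\in H$, equivariantly, by a path of $n$ $r$-sides with $n,r$ bounded in terms of $d_{\A'}(x,y)$. Let $F'(x,y)$ be its weight. Then $f=F-F'$ is invariant, as it is a sum of an area and of values of the $f_{V'}$.

Closing the path by the short side $(y,x)$, Step 2 shows that $f$ is $\A$-tame. Applied to the three paths of a triangle, it shows that $\omega-\delta f=\delta F'$ is $\A'$-tame.
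\end{proof}

\section{Hierarchical hyperbolicity of extensions and quotients}\label{sec:ext}
\subsection{Coarse median extensions}\label{sec:mainproof}
Let $1\to K\to E\to G\to1$ be as in Theorem~\ref{thm:main}. Fix a finite generating set of $E$, and use its image for $G$. For a homomorphism $\chi\colon K\to\Z$, let $\omega$ represent the real class $\chi_*[E]$, and put
\[\Delta_\chi(n)=\max\{|\chi(k)|:k\in K,\ |k|_E\le n\}.\]
Words in $E$ which represent elements $k\in K$ correspond to loops in $G$. For a word of length $n$, the loop has area $\chi(k)+O(n)$. Hence
\begin{equation}\label{eq:dist}
\Delta_\chi(n)=\Delta_\omega(n)+O(n).
\end{equation}

\begin{prop}\label{prop:cone}
If $E$ is coarse median of finite rank, then $\omega$ is slow.
\end{prop}

\begin{proof}
Suppose not, so that $\Delta_\chi(n)\ge cn^{3/2}$ for large $n$.

\medskip\textbf{Step 1: choice of scales.} Let $\mu$ be the coarse median of $G$. A loop $(x_i)$ of length $l\le2n$ is filled by the coarsely Lipschitz map $(i,j)\mapsto\mu(x_0,x_i,x_j)$, $0\le i\le j\le l$. For large $n$, a grid of mesh $\epsilon n$ cuts this filling into boundedly many loops of length at most $n$. So $\Delta_\omega(2n)\le C\Delta_\omega(n)$ for large $n$. By \eqref{eq:dist}, $\Delta_\chi$ has the same doubling property.

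Choose $r_j\to\infty$ such that $\Delta_\chi(n)/n^{5/4}$ attains its maximum over $1\le n\le r_j$ at $r_j$. Let $Y$ and $\bar Y$ be the asymptotic cones of $E$ and $G$ at these scales, and let $p\colon Y\to\bar Y$ be the projection. Limits below are ultralimits.

Let $\mathcal K$ be the group of sequences $k=(k_j)$ in $K$ with $|k|=\lim|k_j|_E/r_j$ finite. It acts on $Y$ by isometries. Since $K$ is central, $d(y,ky)=|k|$ for all $y$. Moreover $d(py,py')=\min_kd(ky,y')$. By doubling, $\bar\chi(k)=\lim\chi(k_j)/\Delta_\chi(r_j)$ is a homomorphism $\mathcal K\to\R$. Let $\phi(t)=\sup\{|\bar\chi(k)|:|k|\le t\}$. Doubling and the choice of $r_j$ give
\begin{equation}\label{eq:phi}
0<\phi(t)\le t^{5/4}\qquad(0<t<1).
\end{equation}

\textbf{Step 2: a locally invariant ball.} By Bowditch's work \cite{Bow13,Bow16,Bow18}, $Y$ is bilipschitz to a complete CAT(0) space, and the maximal topological dimension $\nu\ge1$ of its compact subsets is finite. By \cite[Theorems A and B]{Kle} there is a $\Lambda$-bilipschitz embedding $\iota\colon B\to Y$ of a closed Euclidean $\nu$-ball. Lipschitz maps from $B$ to a metric space are metrically differentiable almost everywhere \cite{Kir}. After shrinking and recentring $B$, there is thus a seminorm $\|\cdot\|_0$ with
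\begin{equation}\label{eq:diff}
d(p\iota(v),p\iota(0))=\|v\|_0+o(|v|).
\end{equation}

We claim that $k\iota(0)\in\iota(B)$ when $|k|$ is small. This is a degree argument of the kind used in \cite{KL97}. Form a singular $\nu$-sphere from $\iota$, from $k^{-1}\iota$, and from the CAT(0) geodesic homotopy between their boundaries. For small $|k|$ the homotopy misses $\iota(0)$. If the claim fails, the last two pieces miss $\iota(B')$ for a small open ball $B'\ni0$. Collapsing the complement of $\iota(B')$ maps the image of the sphere to $S^\nu$, and the composite has degree $\pm1$. But the sphere is null-homotopic in a compact subset of $Y$. That subset has dimension at most $\nu$, so the collapsing map extends over it \cite[Theorem VI.4]{HW}. This is a contradiction.

\medskip\textbf{Step 3: subdividing small elements.} Fix $m$ with $\kappa=2\Lambda^2/m<1$ and $m\kappa^{5/4}<1$. For small $|k|$, write $k\iota(0)=\iota(v)$. Then $|v|\le\Lambda|k|$, and $\|v\|_0=o(|k|)$ by \eqref{eq:diff}. Using \eqref{eq:diff} again, there are $1=k_0,k_1,\dots,k_m=k$ in $\mathcal K$ with $d(k_i\iota(0),\iota(iv/m))=o(|k|)$. So $|k_{i-1}^{-1}k_i|\le\kappa|k|$ once $|k|$ is small enough. Hence $\phi(t)\le m\phi(\kappa t)$ for all small $t$. Iterating gives $\phi(t)\le(m\kappa^{5/4})^it^{5/4}$ for all $i$. So $\phi(t)=0$, contradicting \eqref{eq:phi}.
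\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2) by \cite[Theorem 3.12]{FFMS}, and (3) by \cite{Ger}. It implies (6) because it gives a quasihomomorphism $E\to K$ restricting to the identity \cite[Proposition 2.9]{FFMS}, and such a map is Lipschitz. Both (2) and (3) imply (4), since $K\times G$ is a HHS. By \ref{H:median}, (4) implies (5).

Now suppose (1) fails. Torsion in $K$ does not affect boundedness, and an integral class is bounded if its real image is \cite[Section 2]{FS}. So $\chi_*[E]$ is unbounded as a real class for some $\chi\colon K\to\Z$. By Theorem~\ref{thm:gap} it is not slow. By \eqref{eq:dist}, the distortion of $K$ is at least $cn^{3/2}$ for large $n$, so (6) fails. By Proposition~\ref{prop:cone}, (5) fails too.
\end{proof}

\subsection{Central quotients}\label{sec:quot}
As in \cite[Theorem 3.15]{FFMS}, we divide the structure by $K$ and take linear combinations of Busemann quasimorphisms. The difference is that we first detach the lines from the index set, and then reattach them as formal product factors.

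\begin{proof}[Proof of Theorem~\ref{thm:quot}]
\textbf{Step 1: the new coordinates.} Apply Section~\ref{sec:HHG} to $E$, with $\sigma=\emptyset$. Let $E'$ be the subgroup fixing all factors and the ends of the lines. Let $\U_0$ be $\U$ minus the lines. By Lemma~\ref{lem:rigid}(1), each line is orthogonal to all other unbounded domains.

The group $K$ fixes every unbounded domain \cite[Lemma 3.11]{FFMS}, and each of its elements has bounded displacement on $E$. So $K\le E'$. By Lemma~\ref{lem:rigid}(2), the $K$-orbits in $\C U$ are uniformly bounded over $U\in\U_0$. Let $\bar\C U$ be the graph whose vertices are these orbits, with edges between orbits at distance at most $1$. The map $\C U\to\bar\C U$ is a uniform quasi-isometry.

Compose $q$ with a linear surjection onto $\R^m$ whose kernel is the span of $q(K)$. This gives unbounded homogeneous quasimorphisms $\psi_1,\dots,\psi_m$ on $E'/K$. By \cite[Lemma 4.15]{ABO}, each $\psi_i$ is a quasi-isometry $\Lambda_i\to\R$ for some Cayley graph $\Lambda_i$ of $E'/K$.

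\medskip\textbf{Step 2: the index set.} Let $\frakS_0$ be the set of domains containing an element of $\U_0$. Declare two classes in $\frakS_0/K$ nested, or orthogonal, if they have such representatives. As $K$ preserves levels, nesting is a partial order of finite height. Orthogonality passes to nested classes. No class is orthogonal to itself, since $T$ and $kT$ contain a common unbounded domain. So orthogonal classes are incomparable. Containers exist in $\frakS_0/K$: given $V\nest W$, choose $V'\in\U_0$ nested in $V$, and take the class of a container of $V'$ in $W$.

Add a least element $\emptyset$, orthogonal to everything. The new domains are the pairs $([T],I)\ne(\emptyset,\emptyset)$, with $[T]\in(\frakS_0/K)\cup\{\emptyset\}$ and $I\subseteq\{1,\dots,m\}$. Nesting is the product order. Two pairs are orthogonal if their first entries are orthogonal and their second entries are disjoint.

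The coordinate space of $([U],\emptyset)$ is $\bar\C U$ for $U\in\U_0$, that of $(\emptyset,\{i\})$ is $\Lambda_i$, and all others are points. No relative projection to $\Lambda_i$ is needed. One from $([T],I)$ to $\bar\C U$ is needed exactly when $\rho^T_U$ is defined, and we take its image.

\medskip\textbf{Step 3: the axioms.} Equivariance, cofiniteness, and the axioms on projections, consistency and bounded geodesic image are inherited. We check the remaining ones.
\begin{itemize}
\item \textbf{Containers.} Let $([V],I)\nest([W],J)$. If $I\ne\emptyset$ use $([W],J-I)$. Otherwise use $([Q],J)$, where $[Q]$ is a container of $[V]$ in $[W]$, or $\emptyset$ if none is needed in $\frakS_0/K$.
\item \textbf{Large links.} For $([T],\emptyset)$ use the old list for $T$, intersected with $\frakS_0$. For a non-minimal $([T],I)$ with $I\ne\emptyset$, use the $(\emptyset,\{i\})$ for $i\in I$, together with $([T],\emptyset)$ if $[T]\ne\emptyset$.
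\item \textbf{Partial realisation.} Let $([T_j],I_j)$ be pairwise orthogonal. For $[T_j]\neq\emptyset$, choose $y_j$ projecting close to the prescribed point, and apply $x\mapsto m_{T_j}(x,y_j)$ successively. Each step preserves the earlier requirements on any $U\in\U_0$. Indeed, such a $U$ is not nested in $T_j$, and if $\rho^{T_j}_U$ is defined then it is close to $\rho^{T_i}_U$, by \ref{H:rho} and the bound on $K$-orbits. Finally change the coordinates in the lines to prescribe $(\psi_i(x))_i$. This does not affect $\U_0$.
\item \textbf{Uniqueness.} Suppose $d_{\U_0}(1,g)$ and all $\psi_i(g)$ are bounded. As $q(K)$ is cocompact in its span, $q(gk)$ is bounded for some $k\in K$. Then $gk$ lies in a finite set, by \ref{H:unique}.
\end{itemize}
So $E'/K$ is a HHG.
\end{proof}

\subsection{The size of the gap}
We do not know whether the exponent $3/2$ is optimal. HHG have at most quadratic Dehn function \cite{BHS2}, so the distortion of $K$ is at most quadratic, and the Heisenberg group attains this bound. The exponent $3/2$ arises only in Proposition~\ref{prop:split}, which makes irreducible lattices in products of two trees the natural test case.

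\begin{question}
Is the kernel of an unbounded central extension of a HHG always quadratically distorted?
\end{question}

\begin{thebibliography}{AHPZ25}
\bibitem[ABO19]{ABO} C. Abbott, S. Balasubramanya, D. Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. 19 (2019).
\bibitem[AHPZ25]{AHPZ} C. Abbott, M. Hagen, H. Petyt, A. Zalloum, \emph{Uniform undistortion from barycentres, and applications to hierarchically hyperbolic groups}, Anal. Geom. Metr. Spaces 13 (2025).
\bibitem[ANS24]{ANS} C. Abbott, T. Ng, D. Spriano, with R. Gupta and H. Petyt, \emph{Hierarchically hyperbolic groups and uniform exponential growth}, Math. Z. 306 (2024).
\bibitem[AM24]{AM} D. Ascari, F. Milizia, \emph{Weakly bounded cohomology classes and a counterexample to a conjecture of Gromov}, Geom. Funct. Anal. 34 (2024).
\bibitem[AH26]{AH} P. Azuelos, M. Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.
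\bibitem[BHS17]{BHSa} J. Behrstock, M. Hagen, A. Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem[BHS19]{BHS2} J. Behrstock, M. Hagen, A. Sisto, \emph{Hierarchically hyperbolic spaces II}, Pacific J. Math. 299 (2019).
\bibitem[BHS21]{BHSq} J. Behrstock, M. Hagen, A. Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. 170 (2021).
\bibitem[BH11]{BH} M. Bj\"orklund, T. Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. 15 (2011).
\bibitem[Bow13]{Bow13} B. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. 261 (2013).
\bibitem[Bow16]{Bow16} B. Bowditch, \emph{Some properties of median metric spaces}, Groups Geom. Dyn. 10 (2016).
\bibitem[Bow18]{Bow18} B. Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. 293 (2018).
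\bibitem[BM02]{BM} M. Burger, N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002).
\bibitem[CH16]{CH} Y. Cornulier, P. de la Harpe, \emph{Metric geometry of locally compact groups}, EMS, 2016.
\bibitem[DHS17]{DHS} M. Durham, M. Hagen, A. Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 21 (2017).
\bibitem[FFMS25]{FFMS} F. Fournier-Facio, G. Mangioni, A. Sisto, \emph{Bounded cohomology, quotient extensions, and hierarchical hyperbolicity}, arXiv:2505.20462.
\bibitem[FS23]{FS} R. Frigerio, A. Sisto, \emph{Central extensions and bounded cohomology}, Ann. H. Lebesgue 6 (2023).
\bibitem[Ger92]{Ger} S. Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. 2 (1992).
\bibitem[Gro93]{Gro} M. Gromov, \emph{Asymptotic invariants of infinite groups}, LMS Lecture Note Ser. 182, 1993.
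\bibitem[HS20]{HS} M. Hagen, T. Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. 236 (2020).
\bibitem[HW41]{HW} W. Hurewicz, H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.
\bibitem[Kai03]{Kai} V. Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. 13 (2003).
\bibitem[Kir94]{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem[Kle99]{Kle} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999).
\bibitem[KL97]{KL97} B. Kleiner, B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997).
\bibitem[KL01]{KL01} B. Kleiner, B. Leeb, \emph{Groups quasi-isometric to symmetric spaces}, Comm. Anal. Geom. 9 (2001).
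\bibitem[Mar22]{Mar} A. Margolis, \emph{Discretisable quasi-actions I: Topological completions and hyperbolicity}, arXiv:2207.04401.
\bibitem[MS63]{MS} Y. Matsushima, G. Shimura, \emph{On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes}, Ann. of Math. 78 (1963).
\bibitem[NR97]{NR} W. Neumann, L. Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. 145 (1997).
\bibitem[PS23]{PS} H. Petyt, D. Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. 17 (2023).
\bibitem[TW25]{TW} B. Tao, R. Wan, \emph{Central extensions and proper actions on products of hyperbolic spaces}, arXiv:2506.04856.
\end{thebibliography}
\end{document}
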